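\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\bP{{\mathbf P}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\de{\partial}
\def\ta{\widetilde{\alpha}}
\def\tg{\widetilde{\gamma}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spe}{Sp}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Minimal exponents without microlocalization]{The minimal exponent of a local complete intersection without microlocalization}
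\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks used a microlocalization functor for mixed Hodge modules to prove two theorems on the minimal exponent of a local complete intersection. Up to sign, it is the largest root of the reduced Bernstein-Sato polynomial. Up to a shift, it bounds the spectrum from below, sharply for an isolated singularity whenever the bound is positive.

We give short, independent proofs of both theorems. The first comes from a diagram chase in a Koszul resolution. The second is reduced to the case of one function by a projective direct image.
\end{abstract}

\maketitle

\section{Introduction}
The minimal exponent of a hypersurface was defined by Saito \cite{Sai94} as the smallest root of $\widetilde b_f(-s)$, where $\widetilde b_f(s)=b_f(s)/(s+1)$. At an isolated singularity it is also the smallest spectral number.

Now let $Z$ be a local complete intersection (LCI) of pure codimension $r$ in a smooth complex variety $X$, with local equations $f_1,\dots,f_r$. All three invariants have been extended to this setting. The Bernstein-Sato polynomial $b_f(s)$ is due to Budur, Musta\c{t}\u{a} and Saito \cite{BMS}, the spectrum $\Spe(Z,x)$ to Dimca, Maisonobe and Saito \cite{DMS}, and the minimal exponent $\ta(Z)$ to Chen, Dirks, Musta\c{t}\u{a} and Olano \cite{CDMO}. The two main theorems of Dirks \cite{Dir} say that the invariants are related as they are for hypersurfaces. In this paper we give simpler proofs of both.

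The first concerns the smallest exponent $\Spe_{\min}(Z,x)$ occurring in the reduced spectrum.

\begin{thm}[{\cite[Thm.~1.1]{Dir}}]\label{thm-Spectrum}
Let $Z\subseteq X$ be LCI of pure codimension $r$, and let $x\in Z$ satisfy $\ta_x(Z)>r-1$. Then
\[\Spe_{\min}(Z,x)\geq \ta_x(Z)-r+1,\]
and the two sides are equal when $Z_{\rm sing}=\{x\}$.
\end{thm}

The proof in \cite{Dir} studies a quotient $Q$ of the Verdier specialization. It uses the Fourier transform of monodromic Hodge modules, the filtered Koszul exactness theorem of \cite{CD}, and a combinatorial lemma on the support of the lowest Hodge piece. We use none of these, and we make no computation with $V$-filtrations in higher codimension. Instead we write $Q$ as a direct image of the vanishing cycles of the single function
\[h=\frac{y_1f_1+\dots+y_rf_r}{y_1z_1+\dots+y_rz_r}.\]
The inequality is then read off from Saito's description of $\ta(h)$. For the equality we write down one section of the lowest Hodge piece. The hypothesis $\ta_x(Z)>r-1$ is what makes it extend across the poles of $h$.

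For the second theorem, let $\tg(Z)$ be the smallest root of $\widetilde b_f(-s)$, where now $\widetilde b_f(s)=b_f(s)/(s+r)$.

\begin{thm}[{\cite[Thm.~1.6]{Dir}}]\label{thm-Bernstein}
If $Z\subseteq X$ is LCI of pure codimension $r$, then $\ta(Z)=\tg(Z)$.
\end{thm}

The inequality $\tg(Z)\leq\ta(Z)$ was proved in \cite{CDMO}, and we quote it, as \cite{Dir} does. The problem left open in \cite[Quest.~1.5]{CDMO} was the opposite inequality. Dirks first reduces it to integer roots, using \cite{Mus}. He then identifies a submodule of the specialization with the constant Hodge module on $Z\times\A^r$ and studies its quotients. Our argument treats all roots together and needs no Hodge modules, perverse sheaves or specialization. It rests on Lemma \ref{lem-integrate}: an element of the graph module $\cB_f$ whose $t$-derivatives lie deep enough in the $G$-filtration belongs to $G^0$. That lemma uses only Koszul complexes and the Artin-Rees property.

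\begin{rmk}
We know of no proofs of these theorems other than those in \cite{Dir}, whose method is developed further in \cite{DOR}. From \cite{Dir} we keep the module $Q$ and the plan of looking at its lowest Hodge piece. Proposition \ref{prop-Cayley} is a projective counterpart of \cite[Prop.~3.4]{Dir}, and Lemma \ref{lem-integrate} takes the place of \cite[Lem.~5.1]{Dir}. No result of \cite{Dir} is assumed.

Passing to the hypersurface $\sum y_if_i$ is the classical Cayley trick, applied to these invariants in \cite{Mus,CDMO}. Proposition \ref{prop-Cayley} is close in spirit to the Radon transform \cite{Bry}, to deformed dimensional reduction \cite{DP}, and to the formula for Hirzebruch-Milnor classes in \cite{CCMS}. Lemma \ref{lem-stalks} is a case of Verdier's description of the specialization along the zero section \cite{Ver}; compare \cite[Prop.~4.1]{MSS}. The chase in Lemma \ref{lem-integrate} is modelled on the way a linear resolution bounds the degree of the socle in commutative algebra, see \cite{EG}.
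\end{rmk}

\noindent{\bf Outline of Paper.} Section \ref{sect-background} states the definitions and the results we quote. Section \ref{sect-Cayley} relates $Q$ to the function $h$, and Section \ref{sect-spectrum} deduces Theorem \ref{thm-Spectrum}. Section \ref{sect-Bernstein} proves Theorem \ref{thm-Bernstein}, and depends only on \S\ref{sub-notation}--\S\ref{sub-minexp}.

\section{Background}\label{sect-background}

\subsection{Notation}\label{sub-notation}
Theorem \ref{thm-Spectrum} is local at $x$, and both sides of Theorem \ref{thm-Bernstein} are minima over an open cover. So we take $X$ affine and irreducible, with \'etale coordinates $x_1,\dots,x_n$, and $Z\neq\emptyset$ defined by a regular sequence $f=(f_1,\dots,f_r)$. We put $d=\dim Z=n-r$ and write $y\cdot z=\sum y_iz_i$. The minimum of the empty set is $\infty$.

\subsection{$\cD$-modules and Bernstein-Sato polynomials}
Let $D$ be the ring of differential operators on $X\times\A^r_t$. It is Noetherian, and it is graded by $\deg t_i=1$, $\deg\de_{t_i}=-1$, with operators on $X$ in degree $0$. Let $V^kD$ be the part of degree $\geq k$. The operator $s=-\sum\de_{t_i}t_i$ satisfies
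\begin{equation}\label{eq-commute}
t_iP(s)=P(s+1)t_i,\qquad \de_{t_i}P(s+1)=P(s)\de_{t_i}\qquad(P\in\C[s]).
\end{equation}

The direct image of $\cO_X$ under the graph of $f$ is $\cB_f=D\delta_f=\bigoplus_\beta\cO_X\de_t^\beta\delta_f$. The annihilator of $\delta_f$ is generated by
\begin{equation}\label{eq-ann}
t_i-f_i\quad(1\leq i\leq r),\qquad \de_{x_k}+\sum_i\de_{x_k}(f_i)\de_{t_i}\quad(1\leq k\leq n).
\end{equation}
Put $G^k=V^kD\cdot\delta_f$. The polynomial $b_f(s)$ generates the ideal $\{b\in\C[s]\mid b(s)\delta_f\in G^1\}$. Its roots are negative rational numbers \cite{BMS}, and $-r$ is one of them \cite[Prop.~6.1]{CDMO}.

The Kashiwara-Malgrange filtration $(V^\lambda\cB_f)_{\lambda\in\Q}$ is discrete and decreasing. Its terms are finitely generated over $V^0D$, one has $V^1D\cdot V^\lambda=V^{\lambda+1}$ for $\lambda\gg0$, and $s+\lambda$ is nilpotent on $\Gr_V^\lambda$; see \cite[Sect.~2]{CDMO}. In particular, each $G^k$ contains $V^\mu\cB_f$ for $\mu\gg0$. Multiplying together powers of $s+\nu$, for the jumps $\nu\in[\lambda,\mu)$, we get for all $\lambda$ and $k$:
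\begin{equation}\label{eq-P}
P(s)V^\lambda\cB_f\subseteq G^k\quad\text{for some $P\neq0$ all of whose roots are $\leq-\lambda$.}
\end{equation}
All other $V$-filtrations are indexed in the same way. Thus, along a smooth divisor $\{w=0\}$, the operator $\de_ww-\lambda$ is nilpotent on $\Gr_V^\lambda$.

\subsection{Definition and properties of $\ta(Z)$}\label{sub-minexp}
For a single function $h$ we write $u$ in place of $t$. For $p\in\Z_{\geq0}$ and rational $\gamma\in(0,1]$, Saito's criterion (see \cite[Sect.~2]{CDMO}) reads
\begin{equation}\label{eq-Saito}
\ta(h)\geq p+\gamma\iff\de_u^p\delta_h\in V^\gamma\cB_h.
\end{equation}
The same holds for germs at a point, and $\ta(h)$ is the minimum of the local values. These values do not change if $h$ is multiplied by a unit or if extra variables are added.

Let $g=y\cdot f$ on $U=X\times(\A^r_y\setminus\{0\})$. Then $\ta(Z)=\ta(g|_U)$, and $\ta_x(Z)$ is the value of this invariant on a small neighborhood of $x$. The following two results are used only in Section \ref{sect-Bernstein}.
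\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} (\cite[Thm.~1.1]{CDMO}) Let $0<a\leq\ta(Z)$ be rational. If $a\leq r$, then $\delta_f\in V^a\cB_f$. If $a=r+q+\gamma$ with $q\in\Z_{\geq0}$ and $\gamma\in(0,1]$, then $\de_t^\beta\delta_f\in V^{r-1+\gamma}\cB_f$ for all $|\beta|\leq q+1$.
\item\label{M2} (\cite[Thm.~1.6]{CDMO}) $\tg(Z)\leq\ta(Z)$.
\end{enumerate}

\subsection{Mixed Hodge modules}
We write $(\cM,F)$ for the filtered left $\cD$-module of a mixed Hodge module $M$. As in \cite{DMS,Dir}, $F$ is indexed as for right modules, so the filtration of $\Q^H_S[\dim S]$ starts in degree $-\dim S$ when $S$ is smooth. Tate twists satisfy $F_p(\cM(k))=F_{p-k}\cM$. The functors $\psi_u$ and $\phi_u$ are normalized to be exact, and the semisimple part $T_s$ of the monodromy acts on $\Gr_V^\lambda$ by $e^{-2\pi i\lambda}$.

It is convenient to record Hodge level and eigenvalue in one index. If $M$ has an automorphism $T_s$ of finite order and $\beta\in\Q$, put
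\[\cM_\beta=\ker(T_s-e^{-2\pi i\beta}),\qquad F_{[\beta]}M=F_{\lceil\beta\rceil}\cM_\beta,\qquad \ell(M)=\min\{\beta\mid F_{[\beta]}M\neq0\}.\]
For a complex, $\ell$ is the minimum over the cohomology modules.

We use the following standard parts of Saito's theory. Each is functorial, so it can be applied to the eigenspaces of $T_s$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} (Definition of vanishing cycles, \cite[Sect.~5.1]{Sai88}.) Let $h$ be a function on a smooth variety $W$ of dimension $m$. Then $\phi_h\Q_W^H[m]$ has underlying module $\bigoplus_{\lambda\in[0,1)}\Gr_V^\lambda\cB_h$. For $p\in\Z$ and $\lambda\in[0,1)$, its piece $F_{[p+\lambda-m]}$ is the image of $V^\lambda\cB_h\cap\bigoplus_{0\leq k\leq p}\cO_W\de_u^k\delta_h$ in $\Gr_V^\lambda\cB_h$.

\item\label{H2} (\cite[Thm.~2.14]{Sai90}.) Projective direct images are strict and commute with vanishing cycles. Let $\pi\colon Y\times\bP\to Y$ be a projection, with $Y$ smooth and $\bP$ a projective space. If $\ell(M)\geq\beta$, strictness gives $\ell(\pi_*M)\geq\beta$ and
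\[\omega_Y\otimes F_{[\beta]}\cH^0\pi_*M=\pi_*(\omega_{Y\times\bP}\otimes F_{[\beta]}M),\]
because at this level only the last term of the relative de Rham complex survives.

\item\label{H3} (\cite[3.2.2--3.2.3]{Sai88}.) Let $E=\{w=0\}$ be a smooth divisor, $j$ the inclusion of its complement and $V_E$ the filtration along $E$. Restriction gives an isomorphism
\[F_p\cM\cap V_E^{>0}\cM\;\cong\; j_*j^*F_p\cM\cap V_E^{>0}(j_*j^*\cM).\]
If the stalks of $M$ vanish along $E$, then ${\rm can}\colon\psi_{w,1}M\to\phi_{w,1}M$ is an isomorphism, and $F_p\cM=\sum_{k\geq0}\de_w^k(F_{p-k}\cM\cap V_E^{>0}\cM)$. So in that case $\ell(M)=\ell(j^*M)$.

\item\label{H4} (\cite[Rmk.~1.3(iii), Prop.~2.1]{DMS}.) If $i$ is the inclusion of a smooth closed subvariety, then $\ell(i^*M)\geq\ell(M)$. If $M$ is supported on the subvariety, then $i^*M$ lies in degree $0$, and locally $F_{[\beta]}i^*M\cong F_{[\beta]}M$ for $\beta\leq\ell(M)$.

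\item\label{H5} (\cite[Lem.~2.25]{Sai90}.) If $M$ lives on $\A^r$ and $j_\xi$ is the inclusion of a general point, then $j_\xi^*M$ lies in degree $-r$, and $\dim F_{[\beta+r]}\cH^{-r}j_\xi^*M={\rm rank}\,F_{[\beta]}M$.
\end{enumerate}

\subsection{The spectrum}
The deformation of $X$ to the normal cone of $Z$ is
\[\cX=\{f_i=uz_i\text{ for all }i\}\subseteq\widetilde X=X\times\A^r_z\times\A^1_u.\]
It is a complete intersection of dimension $n+1$, so $\Q^H_\cX[n+1]$ is a mixed Hodge module \cite[Thm.~5.1.20]{Dim}. The Verdier specialization is $\psi_u\Q^H_\cX[n+1]$. Its filtered $\cD$-module is $\bigoplus_\chi\Gr_V^\chi\cB_f$, with $T_s$ acting by $e^{-2\pi i\chi}$ on the $\chi$th summand \cite[Sect.~1.1]{DMS}.

Let $i_x\colon\{x\}\times\A^r_z\to X\times\A^r_z$ be the inclusion, and put $i_\xi=i_x\circ j_\xi$ for general $\xi\in\A^r_z$. For $M$ on $X\times\A^r_z$ with an action of $T_s$, set
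\[m_\alpha(M)=\sum_k(-1)^k\dim\Gr^F_{\lceil\alpha\rceil-d-1}(\cH^{k-r}i_\xi^*\cM)_\alpha .\]
The reduced spectrum \cite[Sect.~1.2]{DMS} is
\[\Spe(Z,x)=\sum_\alpha m_\alpha(\psi_u\Q^H_\cX[n+1])\,t^\alpha+(-t)^{d+1}.\]
Let $Q=\phi_u\Q^H_\cX[n+1]$, the cone of the natural map $\Q^H_{Z\times\A^r}[n]\to\psi_u\Q^H_\cX[n+1]$. The source of this map has stalk $\Q^H[n]$ with trivial monodromy, which contributes $(-1)^dt^{d+1}$. This cancels the correction term, so
\begin{equation}\label{eq-spectrum}
\Spe(Z,x)=\sum_\alpha m_\alpha(Q)\,t^\alpha.
\end{equation}

\section{Reduction to One Function}\label{sect-Cayley}
Let $\bP=\bP^{r-1}$, with homogeneous coordinates $y$. Put
\[S=X\times\A^r_z\times\bP,\qquad m=\dim S=n+2r-1,\]
and let $\pi$ denote any projection that forgets $\bP$. Consider the hypersurface
\[\cY=\{y\cdot f=u\,(y\cdot z)\}\subseteq\widetilde X\times\bP=S\times\A^1_u\]
and the mixed Hodge module $N=\phi_u\Q^H_\cY[m]$ on $S$.

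\begin{prop}\label{prop-Cayley}
There is an isomorphism $\pi_*N\cong Q(1-r)$ compatible with $T_s$.
\end{prop}
\begin{proof}
Let $\iota$ and $\iota'$ be the inclusions of the complements of $\cX\subseteq\widetilde X$ and $\cY\subseteq\widetilde X\times\bP$. The function $u$ is smooth on both ambient spaces, so their constant modules have no vanishing cycles. Hence
\[Q\cong\phi_u\iota_!\Q^H[n+2],\qquad N\cong\phi_u\iota'_!\Q^H[m+1].\]
The complement of $\cY$ is $\{y\cdot(f-uz)\neq0\}$, which is an $\A^{r-1}$-bundle over the complement of $\cX$. So the trace map is an isomorphism $\pi_*\iota'_!\Q^H\cong\iota_!\Q^H(1-r)[2-2r]$. Now apply $\phi_u$ and \ref{H2}.
\end{proof}

Let $E=\{y\cdot z=0\}\subseteq S$, and let $j\colon W\to S$ be its complement. Over $W$, the hypersurface $\cY$ is the graph of $h=(y\cdot f)/(y\cdot z)$, so
\[j^*N=\phi_h\Q^H_W[m].\]
On a chart $\{y_i=1\}$ we use $w=y\cdot z$ as a coordinate in place of $z_i$. Then $E=\{w=0\}$ and $h=g/w$, where $g=y\cdot f$ \emph{does not depend on $w$}. In particular,
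\begin{equation}\label{eq-local}
\ta_{(x',z,[y])}(h)=\ta_{(x',y)}(g|_U)\ \text{ at each zero of $h$},\qquad\text{and}\qquad\ta(h)=\ta(Z).
\end{equation}

\begin{lem}\label{lem-stalks}
The stalks of $N$ vanish along $E$.
\end{lem}
\begin{proof}
In a chart as above, let $v$ denote the coordinates other than $u$ and $w$, so that $\cY=\{g(v)=uw\}$. Consider a point of $\cY$ with $v=v_0$ and $u=w=0$. For $0<|u_0|\ll\epsilon\ll1$, the Milnor fiber of $u$ at this point is
\[\{(v,w)\mid |v-v_0|<\epsilon,\ |w|<\epsilon,\ g(v)=u_0w\}\cong\{v\mid |v-v_0|<\epsilon,\ |g(v)|<\epsilon|u_0|\}.\]
This is a Milnor tube of $g$, central fiber included, so it is contractible.
\end{proof}

\section{Results on the Spectrum}\label{sect-spectrum}

\begin{proof}[Proof of Theorem \ref{thm-Spectrum}]
Shrink $X$ so that $\ta(Z)=\ta_x(Z)$, and call this value $a$.

\emph{The inequality.} Suppose $p+\lambda<a$, with $p\in\Z$ and $\lambda\in[0,1)$. By \eqref{eq-Saito} and \eqref{eq-local}, we have $\de_u^k\delta_h\in V^{>\lambda}\cB_h$ for $0\leq k\leq p$. So $\ell(j^*N)\geq a-m$ by \ref{H1}, and $\ell(N)\geq a-m$ by Lemma \ref{lem-stalks} and \ref{H3}. The canonical bundle of $X\times\A^r$ is trivial, so Proposition \ref{prop-Cayley} and \ref{H2} give
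\begin{equation}\label{eq-lowest}
\ell(Q)\geq a-n-r,\qquad F_{[a-n-r]}Q\cong\pi_*(\omega_S\otimes F_{[a-m]}N),
\end{equation}
the second formula for $a<\infty$. By \ref{H4} and \ref{H5}, $\ell(i_\xi^*Q)\geq a-n$. Thus $m_\alpha(Q)=0$ when $\alpha-d-1<a-n$, that is, when $\alpha<a-r+1$. By \eqref{eq-spectrum}, this is the inequality.

\emph{A section of the lowest Hodge piece.} Assume now that $Z_{\rm sing}=\{x\}$. A point $(x',y)\in U$ is singular on $\{g=0\}$ exactly when $f(x')=0$ and $\sum y_i\,df_i(x')=0$. Such points exist, and all have $x'=x$. Hence $a$ is finite, and $a=\ta_{(x,y^0)}(g|_U)$ for some $y^0\neq0$.

Write $a=p+\lambda$ with $p\in\Z_{\geq0}$ and $\lambda\in[0,1)$. By \eqref{eq-Saito}, $\de_u^p\delta_h\in V^\lambda\cB_h$; if $\lambda=0$, use $\de_u^{p-1}\delta_h\in V^1\cB_h$. By \ref{H1}, the class
\[\eta=[\de_u^p\delta_h]\in\Gr_V^\lambda\cB_h\]
is a section of $F_{[a-m]}N$ over $W$. Since $\omega_S\cong\cO_S(-rE)$, there is a nowhere vanishing top form $\omega$ on $W$ with a pole of order $r$ along $E$. We claim that $\omega\otimes\eta$ extends to a global section $\sigma$ of $\omega_S\otimes F_{[a-m]}N$.

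In a chart, $h=g/w$ gives $w\de_w\delta_h=h\de_u\delta_h=\de_uu\,\delta_h$. Hence $w\de_w\eta=(\de_uu+p)\eta$. The operators $w\de_w$ and $\de_uu$ commute, and $\de_uu-\lambda$ is nilpotent on $\Gr_V^\lambda\cB_h$. So a power of $w\de_w-a$ kills $\eta$. Equivalently,
\[\text{a power of }\ \de_ww-(a-r+1)\ \text{ kills }\ w^{-r}\eta.\]
Such an element cannot have a nonzero class in $\Gr^\mu_{V_E}$ for $\mu\neq a-r+1$, so it lies in $V_E^{a-r+1}(j_*j^*\cN)$. By hypothesis $a-r+1>0$. So \ref{H3} extends $w^{-r}\eta$ uniquely to a section of $F_{[a-m]}N\cap V_E^{>0}\cN$. By uniqueness, the resulting local extensions of $\omega\otimes\eta$ glue, which proves the claim.

\emph{The equality.} If $y^0\cdot z\neq0$, then $h$ has minimal exponent exactly $a$ at $(x,z,[y^0])$, by \eqref{eq-local}. So the germ of $\eta$ at this point is nonzero, by \eqref{eq-Saito}. Through \eqref{eq-lowest}, $\sigma$ is therefore a section of $F_{[a-n-r]}Q$ with nonzero germ at $(x,z)$ for all $z$ outside a hyperplane.

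The function $u$ is smooth on $\cX$ along $Z_{\rm reg}\times\A^r$, so $Q$ is supported on $\{x\}\times\A^r$. By \ref{H4}, $i_x^*Q$ lies in degree $0$, and the coherent sheaf $F_{[a-n-r]}i_x^*Q$ has support $\A^r$. The preceding step of the Hodge filtration vanishes by \eqref{eq-lowest}. So \ref{H5} gives
\[m_{a-r+1}(Q)={\rm rank}\,F_{[a-n-r]}i_x^*Q>0.\qedhere\]
\end{proof}

\section{Results on Bernstein-Sato Roots}\label{sect-Bernstein}
The following lemma holds for any tuple $f$, whether or not it is a regular sequence.

\begin{lem}\label{lem-integrate}
There is an integer $k_0\geq0$ with the following property: if $e\in\cB_f$ and $\de_{t_i}e\in G^{k_0}$ for all $i$, then $e\in G^0$.
\end{lem}
\begin{proof}
The operators \eqref{eq-ann} are obtained from $t_i,\de_{x_k}$ by the coordinate change $t\mapsto t-f$. So they commute, and $D$ is a free right module over the polynomial ring they generate. Their Koszul complex, formed with right multiplication, is thus a finite free resolution
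\[\cdots\xrightarrow{\ \kappa\ }L_1\xrightarrow{\ \kappa\ }L_0=D\longrightarrow\cB_f\longrightarrow0\]
of left $D$-modules. Grade and filter each $L_p$ by placing its basis in degree $0$. The operators \eqref{eq-ann} lie in $V^{-1}D$, so $\kappa(V^0)\subseteq V^{-1}$.

Let $L_p^\bullet=L_p\otimes\bigwedge^\bullet\C^r$ be the Koszul complex of \emph{left} multiplication by $\de_{t_1},\dots,\de_{t_r}$, with differential $\nabla\colon L_p^q\to L_p^{q+1}$. The map $\nabla$ is homogeneous of degree $-1$ and commutes with $\kappa$. We need one property of each differential.

\begin{enumerate}[label=(\alph*)]
\item\label{a} \emph{If $\nabla v\in V^{-1}$, then $v\in V^0+\im\nabla$.}

As a left $\C[\de_t]$-module, $D=\C[\de_t]\otimes\cD_X[t]$. So the cohomology of $\nabla$ is a sum of copies of $\cD_X[t]$, and it vanishes in negative degrees. The sum of the components of $v$ of negative degree is closed by hypothesis, hence exact.

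\item\label{b} \emph{There is $c\geq0$ such that, for all $k$ and all $v\in L_p^q$ with $p\geq1$, the condition $\kappa v\in V^{k+c}$ implies $v\in V^k+\im\kappa$.}

This is the Artin-Rees property, and it suffices to treat $q=0$. The Rees ring $\bigoplus_kV^kD\,\tau^{-k}\cong D[\tau]$ is Noetherian. So $\bigoplus_k(\kappa L_p\cap V^kL_{p-1})\tau^{-k}$ has finitely many generators $\kappa(v_i)\tau^{-n_i}$. Choose $c$ with $v_i\in V^{n_i-c}$ for all $i$ and $p$. Then $\kappa L_p\cap V^{k+c}\subseteq\kappa(V^kL_p)$, and exactness of $L_\bullet$ gives the statement.
\end{enumerate}

Put $k_q=(r-q)(c+1)$. We show by descending induction on $q\in\{0,\dots,r\}$ that, for $v\in L_q^q$,
\begin{equation}\label{eq-chase}
\nabla v\in V^{k_q}+\im\kappa\quad\Longrightarrow\quad v\in V^0+\im\kappa+\im\nabla.
\end{equation}
For $q=r$ we have $\nabla v=0$, and \ref{a} applies. For $q<r$, write $\nabla v=\epsilon+\kappa v'$ with $\epsilon\in V^{k_q}$ and $v'\in L^{q+1}_{q+1}$. Then
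\[\kappa\nabla v'=-\nabla\epsilon\in V^{k_q-1}=V^{k_{q+1}+c},\]
so $\nabla v'\in V^{k_{q+1}}+\im\kappa$ by \ref{b}. By induction, $v'=v_0+\kappa v_1+\nabla v_2$ with $v_0\in V^0$. Therefore
\[\nabla(v-\kappa v_2)=\epsilon+\kappa v_0\in V^{-1},\]
and \ref{a} gives \eqref{eq-chase}.

Finally, write $e=v\delta_f$ with $v\in D=L_0^0$. The hypothesis on $e$ says that $\nabla v\in V^{k_0}+\im\kappa$. Since $\im\nabla=0$ in $L^0_0$, we get $v\in V^0D+\im\kappa$, so $e\in G^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Bernstein}]
Fix a rational number $0<a\leq\ta(Z)$. By \ref{M2}, it suffices to show that $b_f(s)/(s+r)$ has no root greater than $-a$. If $a\leq r$, then $\delta_f\in V^a\cB_f$ by \ref{M1}, and \eqref{eq-P} with $k=1$ shows that $b_f$ itself has no such root. So let $a=r+q+\gamma$, with $q\in\Z_{\geq0}$ and $\gamma\in(0,1]$.

From $\sum t_i\de_{t_i}=-(s+r)$ and \eqref{eq-commute}, induction on $j$ gives
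\[\sum_{|\beta|=j}\frac{j!}{\beta!}\,t^\beta\de_t^\beta=(-1)^j(s+r)(s+r+1)\cdots(s+r+j-1).\]
Moreover $t^\beta G^0\subseteq G^1$ for $\beta\neq0$. Hence, for $j\geq1$ and $R\in\C[s]$,
\begin{equation}\label{eq-divide}
R(s)\de_t^\beta\delta_f\in G^0\ \text{ for all }|\beta|=j\quad\Longrightarrow\quad b_f(s)\ \Big|\ R(s+j)\prod_{i=0}^{j-1}(s+r+i).
\end{equation}

Let $k_0$ be as in Lemma \ref{lem-integrate}. By \ref{M1} and \eqref{eq-P}, there is $P\neq0$, with all roots $\leq-(r-1+\gamma)$, such that
\[P(s)\de_t^\beta\delta_f\in G^{k_0}\subseteq G^0\qquad\text{for all }|\beta|\leq q+1.\]
Apply \eqref{eq-divide} with $j=q+1$ and $R=P$. The roots of $P(s+q+1)$ are $\leq-a$. So every root of $b_f$ greater than $-a$ is simple and belongs to $\{-r,-r-1,\dots,-r-q\}$.

It remains to exclude $-r-j$ for $1\leq j\leq q$. For $|\beta|=j$ and every $i$,
\[\de_{t_i}P(s+1)\de_t^\beta\delta_f=P(s)\de_{t_i}\de_t^\beta\delta_f\in G^{k_0}.\]
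Lemma \ref{lem-integrate} gives $P(s+1)\de_t^\beta\delta_f\in G^0$. By \eqref{eq-divide},
\[b_f(s)\ \Big|\ P(s+j+1)\prod_{i=0}^{j-1}(s+r+i).\]
The roots of $P(s+j+1)$ are $\leq-(r+j+\gamma)$, so the right side does not vanish at $-r-j$. Thus the only root of $b_f$ greater than $-a$ is the simple root $-r$.
\end{proof}

\end{document}
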